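\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Crit{Crit}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\hC{\widehat{\mathbb C}}
\newcommand\TT{\mathcal T}
\newcommand\MM{\mathcal M}

\begin{document}
\title{A short proof of the decidability of Thurston equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short proof of a theorem of Bartholdi and Dudko:
  combinatorial equivalence of Thurston maps is decidable, and the
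  centralizer of a Thurston map is computable.

  We cut a map along those of its obstructions that cross no
  obstruction of any iterate. In every degree, and with any number of
  marked points, the resulting return maps are holomorphic or Anosov.

  Conjugacies between holomorphic maps are paths in an algebraic
  variety, and conjugacies between Anosov maps are affine. Putting them
  back together amounts to solving linear equations over $\Z$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $A$ be a finite subset of the oriented sphere $S^2$. By a
\emph{Thurston map} we mean an orientation-preserving branched covering
$f\colon(S^2,A)\to(S^2,A)$, of any degree $\ge1$, whose critical values
lie in $A$. Two Thurston maps are \emph{combinatorially equivalent} if
one can be deformed into the other through Thurston maps, the marked
points being allowed to move but not to collide. Every class has
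piecewise linear representatives, so one may ask for an algorithm that
compares two classes. We give a new proof of the following result of
Bartholdi and Dudko~\cite{BD2}.

\begin{mainthm}[See Algorithm~\ref{algo:main}]\label{thm:A}
  There is an algorithm that decides whether two Thurston maps are
  combinatorially equivalent, and finds an equivalence if they are.

  The centralizer of a Thurston map is computable: one can find
  finitely many generators of a group $K$ of mapping classes, with
  solvable membership problem, and a homomorphism $K\to\Z^r$ whose
  kernel is the centralizer.
\end{mainthm}

The centralizer itself need not be finitely generated~\cite{BD2}. As
in~\cite{BD2}, the group $K$ is isomorphic to a finite-index subgroup
of a product of mapping class groups; see Remark~\ref{rem:K}.

Earlier, Hemion~\cite{He} had treated homeomorphisms, Bonnot, Braverman
and Yampolsky~\cite{BBY} unobstructed maps, and Selinger and
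Yampolsky~\cite{SY} maps whose canonical pieces have hyperbolic
orbifold. We know of two proofs in the general case. That of~\cite{BD2}
develops the theory of sphere bisets, and calls on two companion
articles, about erasing marked points~\cite{BD3} and about expanding
maps~\cite{BD4}. That of Rafi, Selinger and Yampolsky~\cite{RSY} rests
on the constructive geometrization of~\cite{SY}, hence
on~\cite{Pi1,Se}, and on a bound for centralizers in mapping class
groups that comes from the work of Masur--Minsky and Tao.

Like these two proofs, ours cuts the maps, compares the pieces and
glues. However, it assumes none of the results just mentioned, nor
Thurston's characterization of rational maps. Its inputs are classical
Teichm\"uller theory, Nielsen--Thurston theory and effective real
algebraic geometry; they are stated in~\S\ref{s:spheres}. We make no
claim about running time.

\subsection{Conjugacy and centralizers}
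Write $\approx$ for isotopy rel $A$, and $\Mod(A)$ for the pure mapping
class group of $(S^2,A)$. For Thurston maps $f,g$ on $(S^2,A)$ set
\[T(f,g)=\{h\in\Mod(A)\mid hf\approx gh\},\qquad Z(f)=T(f,f).\]
We call $Z(f)$ the \emph{centralizer} of $f$.

Maps $f$ on $(S^2,A)$ and $g$ on $(S^2,C)$ are equivalent precisely
when $\varphi f\approx g\varphi$ for some homeomorphism
$\varphi\colon(S^2,A)\to(S^2,C)$. Indeed a motion of the marked points
extends to an isotopy of $S^2$, and every $\varphi$ is the endpoint of
such an isotopy. After choosing one $\varphi$ for each bijection
$A\to C$, it therefore suffices to decide whether a set $T(f,g)$ is
empty. In the same way, the classes that commute with $f$ and may
permute $A$ form finitely many cosets of $Z(f)$, which are found by
trying all permutations.

\subsection{Algorithms}
We call a map \emph{geometric} if it is holomorphic or \emph{Anosov};
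the latter means pseudo-Anosov, or covered by an affine torus map with
real irrational eigenvalues. We call an obstruction \emph{isolated} if
it crosses no obstruction of any iterate. Precise definitions are
in~\S\S\ref{s:spheres}--\ref{s:geometric}.

\begin{mainthm}[See Theorem~\ref{thm:canonical} and Algorithm~\ref{algo:canonical}]
  The union $\Gamma_f$ of the isolated obstructions of $f$ is the
  smallest invariant obstruction all of whose return maps are
  geometric. It is computable.
\end{mainthm}

Since $\Gamma_f$ is defined combinatorially, a single linear
identity,~\eqref{eq:restrict}, relates it to the obstructions of the
return maps. No analysis at the boundary of Teichm\"uller space is
needed. The same rule also cuts reducible homeomorphisms, so the
centralizer problem in mapping class groups does not have to be solved
separately.

\begin{mainthm}[See Algorithms~\ref{algo:hol} and~\ref{algo:anosov}]
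  If $f$ and $g$ are geometric, then $T(f,g)$ is empty or is a coset of
  a finitely generated group, and it is computable.
\end{mainthm}

Here rigid rational maps, flexible Latt\`es maps and periodic
homeomorphisms are handled together: $Z(f)$ is the fundamental group of
a component of the variety of marked rational maps. Finally,
Algorithm~\ref{algo:glue} glues conjugacies between return maps.

\subsection{Origin of the arguments}
Lemma~\ref{lem:lift} is standard; compare~\cite{DH,Ka,KPS}.
Lemmas~\ref{lem:stay} and~\ref{lem:thin} are versions of arguments of
Douady--Hubbard~\cite{DH} and Pilgrim~\cite{Pi1}. In
Lemma~\ref{lem:isometric}, the count of poles goes back to~\cite{DH},
and the use of Teichm\"uller's uniqueness theorem follows Bers and
Belk--Margalit--Winarski~\cite{BMW}. Theorem~\ref{thm:geometric} is
close to statements in~\cite{Se,SY,BMW}; in particular the exceptional
role of flexible obstructions is from~\cite{Se}. We prove it directly,
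because one limit argument gives all that we need.

The multicurve $\Gamma_f$ is modelled on the essential reduction system
of Birman, Lubotzky and McCarthy~\cite{BLM}. Theorem~\ref{thm:canonical}
is the analogue of their uniqueness theorem, and of Selinger's
characterization~\cite{Se} of Pilgrim's canonical obstruction, which may
be smaller than $\Gamma_f$. Algebraic equations for rigid rational maps
are used in~\cite{BD2}. The reduction of gluing to linear algebra on
Dehn twists is due to~\cite{SY,BD2,RSY}, and Algorithm~\ref{algo:glue}
is a condensed form of it.

\subsection{Notation}
All maps preserve orientation and are composed from right to left. The
degree of $f$ is $d$. If $\#A\le2$ then $\Mod(A)$ is trivial, and a
Thurston map is determined up to isotopy by its degree and its
restriction to $A$. We therefore assume that all spheres have at least
three marked points.

\section{Spheres}\label{s:spheres}
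\subsection{Effective conventions}
The maps and curves handled by algorithms are semialgebraic, with
algebraic coefficients; this includes piecewise linear maps given by
triangulations. We use freely the elementary algorithms of surface
topology: mapping classes and multicurves can be enumerated and
compared, and preimages of curves and monodromies of coverings can be
computed.

From real algebraic geometry~\cite{BPR} we use that a semialgebraic set
defined over $\Q$ can be effectively triangulated, and that each of its
path components contains an algebraic point. In particular one can
decide whether two algebraic points are joined by a path, find such a
path, and find loops generating the fundamental group.

An object that is known to exist, and whose defining property can be
checked, is \emph{found by search}. For example, a map given by its
biset as in~\cite{BD2} is converted by search into a piecewise linear
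one, since the biset determines the isotopy class~\cite{Ka}.

A subset of a group is an \emph{explicit coset} if it is known to be
empty, or is given in the form $h\langle s_1,\dots,s_r\rangle$.

\subsection{Lifting}
A \emph{sphere map} $f\colon(S^2,C)\to(S^2,A)$ is a branched covering
for which $A$ contains $f(C)$ and the critical values. Two sphere maps
$f,g$ are isotopic, that is, joined by a path of sphere maps, precisely
when $f=gk$ for a homeomorphism $k$ isotopic to the identity rel $C$.

\begin{lem}\label{lem:lift}
  Let $f,g\colon(S^2,C)\to(S^2,A)$ be sphere maps. For $h\in\Mod(A)$
  there is at most one $h'\in\Mod(C)$ with $hf\approx gh'$, called the
  \emph{lift of $h$ through $(f,g)$}. One can decide whether it exists,
  and compute it. If $f=g$, then lifting is a homomorphism defined on a
  subgroup of finite index.

  Given an explicit coset in a group that maps computably to $\Mod(A)$,
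  one can compute, as an explicit coset, the set of its elements whose
  image has a lift.
\end{lem}
\begin{proof}
  Represent $h$ by a homeomorphism. Then $hf\approx gh'$ means that
  $h'$ is represented by an isomorphism between the coverings $hf$ and
  $g$ that fixes $C$ pointwise. The finitely many isomorphisms between
  these coverings are found by comparing monodromies. If two of them
  fix $C$, they differ by a deck transformation with three fixed
  points, so they are equal.

  Up to isomorphisms fixing $C$, there are finitely many sphere maps of
  a given degree. The group $\Mod(A)$ permutes these classes by
  postcomposition, and $h$ has a lift exactly when it takes the class
  of $f$ to that of $g$. Orbits and stabilizers for an action on a
  finite set are computed by Schreier's lemma.
\end{proof}
In particular, isotopy of sphere maps and membership in $T(f,g)$ are
decidable.

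\subsection{Multicurves}
A \emph{curve} is an isotopy class of simple closed curves in
$S^2\setminus A$ with at least two marked points on each side. Two
curves \emph{cross} if they have no disjoint representatives. A
\emph{multicurve} is a set, possibly empty, of curves that do not cross;
it has at most $\#A-3$ elements. We write $f^{-1}\Gamma$ for the
multicurve formed by those preimage components of $\Gamma$ that are
curves, and call $\Gamma$ \emph{invariant} if $f^{-1}\Gamma=\Gamma$.

The \emph{Thurston operator} acts on finite linear combinations of
curves by
\[M_f\,\delta=\sum_\gamma\frac{\gamma}{\deg(f\colon\gamma\to\delta)},\]
the sum running over the preimage components of $\delta$ that are
curves. We have $M_{fg}=M_gM_f$. When $f$ is fixed we write $M=M_f$,
and $M_\Gamma$ for the square submatrix indexed by a multicurve
$\Gamma$. Its size, and the number and denominators of the terms in its
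entries, are bounded, so only finitely many matrices $M_\Gamma$ occur.

\begin{defn}
  An \emph{obstruction} of $f$ is a multicurve that is the support of a
  vector $v\ge0$ with $Mv\ge v$. A curve is \emph{persistent} if it
  belongs to an obstruction of some iterate of $f$. An obstruction is
  \emph{isolated} if it crosses no persistent curve.
\end{defn}
These are the ``simple obstructions'' of~\cite{Se}, except that we allow
the empty one. They are recognized by linear programming. An
obstruction $\Gamma$ of $f$ is an obstruction of every iterate.
Replacing $v$ by $Mv$ shows that $f^{-1}\Gamma$ is an obstruction
containing $\Gamma$. Adding vectors shows that a union of obstructions
that do not cross is an obstruction. By the Perron--Frobenius theorem,
every multicurve $\Gamma$ such that $M_\Gamma$ has spectral radius
$\ge1$ contains a non-empty obstruction.

\subsection{Teichm\"uller space}
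Let $\MM$ be the space of injections $A\to\hC$ that take three chosen
points to $0,1,\infty$. Its universal cover is the Teichm\"uller space
$\TT$ of isotopy classes rel $A$ of homeomorphisms
$\xi\colon S^2\to\hC$ normalized in the same way. The deck group
$\Mod(A)$ acts by $h[\xi]=[\xi h^{-1}]$.

For $x=[\xi]$ there is a unique normalized $\xi'$ such that
$R_x=\xi f\xi'^{-1}$ is rational, and we set $\sigma_f(x)=[\xi']$. The
map $R_x$ depends continuously on $x$. If $h'$ is the lift of $h$
through $(f,g)$, then $\sigma_g(hx)=h'\sigma_f(x)$.

Let $w_x(\gamma)$ be the \emph{inverse} of the hyperbolic length of
$\gamma$ in $\hC\setminus\xi(A)$. We use the following classical
facts~\cite{Bu,DH,FM,Hu}.
\begin{itemize}
\item[(T1)] (Teichm\"uller) Distinct points of $\TT$ are related by a
  unique map of least dilatation. It is affine in the charts of a
  quadratic differential whose poles are simple and lie in $A$, and
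  every such map has least dilatation. The resulting metric is proper
  and uniquely geodesic, $\Mod(A)$ acts freely and properly by
  isometries, and $\sigma_f$ is $1$-Lipschitz.
\item[(T2)] (Wolpert) $w_y(\gamma)\le e^{2\dist(x,y)}w_x(\gamma)$.
\item[(T3)] (Collar lemma) Closed geodesics of length $<1$ are multiples
  of simple ones, and do not cross. If the length of a curve tends to
  $0$, that of any curve crossing it tends to $\infty$. The curves of a
  multicurve have disjoint collars, whose moduli are a positive
  increasing function of $w$ and are at least $\pi w-1$.
\item[(T4)] (Gr\"otzsch) Disjoint annuli homotopic to a closed geodesic
  of length $\ell$ have total modulus at most $\pi/\ell$.
\item[(T5)] (Mumford) Call $X\subset\TT$ \emph{thick} if $w_x(\gamma)$
  is bounded over all $x\in X$ and all curves $\gamma$. Thick sets are
  relatively compact modulo $\Mod(A)$, and conversely.
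\end{itemize}
By (T1) and (T2), if one forward orbit of $\sigma_f$ is thick then all
are.

\subsection{Homeomorphisms and torus maps}
A \emph{flat structure} is the singular Euclidean structure of a
quadratic differential as in (T1). Derivatives of affine maps between
flat structures are defined up to sign. For $d=1$ the obstructions are
the invariant multicurves, and the persistent curves are the periodic
ones. We use the following facts of Nielsen--Thurston theory.
\begin{itemize}
\item[(N1)] A mapping class has finite order if and only if it has a
  representative that is holomorphic for some complex
  structure~\cite[Chapter~7]{FM}.
\item[(N2)] A \emph{pseudo-Anosov} homeomorphism is affine for a flat
  structure, with derivative $\operatorname{diag}(s,1/s)$ and $s>1$. It
  has no periodic curve. A mapping class that conjugates one
  pseudo-Anosov class to another has a representative that is affine
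  with diagonal derivative~\cite[Expos\'e~12]{FLP}.
\item[(N3)] A mapping class of infinite order that is not pseudo-Anosov
  preserves a non-empty multicurve that crosses no periodic
  curve~\cite[\S2]{BLM}.
\end{itemize}

A Thurston map with $d\ge2$ is a \emph{torus map} if its critical points
are simple and $f^{-1}(P)=P\sqcup\Crit(f)$ for a four-element set
$P\subseteq A$; then $P$ is the postcritical set. We recall the
elementary properties of such maps~\cite[\S9]{DH}. The map $f$ lifts to
the torus that double covers $S^2$ with branching at $P$. It acts on
the homology of this torus by an integer matrix $\pm L$ of determinant
$d$. The forgetful map $p$ from $\TT$ to the Teichm\"uller space of
$(S^2,P)$, a hyperbolic plane, semiconjugates $\sigma_f$ to the
M\"obius transformation defined by $L$.

A curve is \emph{sloped} if it splits $P$ into two pairs. It then has a
rational slope, and curves of different slopes cross. Preimages of
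sloped curves are sloped, the slope being transformed by $L^{-1}$, and
preimages of other curves are not sloped. If $f$ is not a torus map, we
let $p$ be constant and we declare that no curve is sloped.

A torus map is \emph{affine} if, in suitable coordinates, it is the
quotient by $\pm1$ of $z\mapsto Lz+b$ on $\R^2/\Z^2$; the set $A$ may be
larger than $P$. If $L$ is scalar or has non-real eigenvalues, an affine
map is holomorphic for some complex structure. Conversely, a
holomorphic torus map rescales the quadratic differential with poles at
$P$, so it is affine and $L$ is of this kind.

\section{Geometric maps}\label{s:geometric}
\begin{defn}
  A Thurston map is \emph{Anosov} if it is a pseudo-Anosov
  homeomorphism, or an affine torus map whose matrix has real
  irrational eigenvalues. It is \emph{geometric} if it is isotopic to
  an Anosov map, or to a map that is holomorphic for some complex
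  structure.
\end{defn}
In this section we characterize geometric maps by their obstructions.
We write $\sigma=\sigma_f$ and $x_n=\sigma^nx$.

\begin{lem}\label{lem:unit}
  An Anosov map $f$ commutes with a pseudo-Anosov homeomorphism $u_f$
  that fixes $A$ pointwise, and both maps have diagonal derivative in
  the flat structure of $u_f$. The orbits of a geometric map in $\TT$
  are thick.
\end{lem}
\begin{proof}
  If $d=1$, take $u_f=f^{(\#A)!}$. If $d\ge2$, the real quadratic order
  $\Z[L]$ has a unit $U$ of infinite order. The points of $A$ are
  preperiodic and no eigenvalue of $L$ is a root of unity, so they have
  rational coordinates. Some even power of $U$ therefore fixes $A$ and
  $b$, and it induces $u_f$. The eigenlines of $L$ give the flat
  structure.

  The diagonal deformations of the flat structure form a line in $\TT$,
  which is invariant under $\sigma$ and compact modulo $u_f$. If $f$ is
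  holomorphic, then $\sigma$ has a fixed point.
\end{proof}

\subsection{Short curves}
\begin{lem}\label{lem:stay}
  The curves of an obstruction $\Gamma$ have bounded length along every
  orbit. There is a constant $c>0$, depending only on $f$, such that if
  $w_x\ge t\ge1$ on $\Gamma$, then $w_{x_n}\ge ct$ on $\Gamma$ for all
  $n$.
\end{lem}
\begin{proof}
  Since finitely many matrices $M_\Gamma$ occur, we may choose $v$ with
  $Mv\ge v$ and with entries on $\Gamma$ in $[c_0,1]$, where $c_0>0$
  depends only on $f$. Suppose that the collars of $\Gamma$ in $x$ have
  moduli $\ge m$. Their preimages in $x_n$ are disjoint, and those
  homotopic to $\gamma\in\Gamma$ have total modulus at least
  $m(M^nv)_\gamma\ge mc_0$. Thus $\pi w_{x_n}(\gamma)\ge mc_0$ by (T4).
  For the second claim take $m=2t\le\pi t-1$.
\end{proof}

\begin{lem}\label{lem:thin}
  If the orbit of $x$ is not thick, then there is a non-empty isolated
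  obstruction whose curves have lengths tending to $0$ along it.
\end{lem}
\begin{proof}
  We first show that, for a constant $C$ depending only on $f$,
  \begin{equation}\label{eq:upper}
    w_{\sigma x}(\gamma)\le C+\sum_{\delta:\;w_x(\delta)>1}M_{\gamma\delta}\,w_x(\delta).
  \end{equation}
  Let $X$ be the surface $\sigma x$ punctured at all of $f^{-1}(A)$; it
  is a covering of $x$. Cut the collar of $\gamma$ in $\sigma x$ along
  the parallel circles through the points of $f^{-1}(A)$. This gives at
  most $d\,\#A+1$ annuli, pairwise non-homotopic in $X$, of total
  modulus at least $\pi w_{\sigma x}(\gamma)-1$. Each has modulus at
  most $\pi/\ell$, where $\ell$ is the length of the corresponding
  geodesic of $X$. If $\ell<1$, this geodesic covers a simple geodesic
  $\delta$ of $x$ with $w_x(\delta)>1$, say with degree $e$, and
  $1/\ell=w_x(\delta)/e$. Summing gives~\eqref{eq:upper}.

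  Write $w_n=w_{x_n}$ and $W_n=\sup w_n$. Fix $j$ such that
  $\|M_\Gamma^j\|_\infty\le1/2$ for all the matrices $M_\Gamma$ of
  spectral radius $<1$. Let $t\ge1$, and suppose that none of the
  multicurves $\Gamma_n=\{\gamma\mid w_n(\gamma)>t\}$ contains a
  non-empty obstruction. By (T1) and (T2), the functions
  $w_n,\dots,w_{n+j}$ are bounded outside $\Gamma_n$ by a constant
  independent of $n$. So~\eqref{eq:upper} gives
  $w_{i+1}\le M_{\Gamma_n}w_i+C'$ on $\Gamma_n$ for $n\le i<n+j$, and
  therefore $W_{n+j}\le W_n/2+C''$, with $C',C''$ independent of $n$.
  The orbit is then thick, a contradiction.

  Thus, for every $t\ge1$, some $\Gamma_n$ contains a non-empty
  obstruction $\Delta_t$. By Lemma~\ref{lem:stay} we have $w_m\ge ct$ on
  $\Delta_t$ for all $m\ge n$. The $\Delta_t$ with $ct>1$ do not cross
  one another, by (T3), so there are finitely many of them. One of them
  occurs for arbitrarily large $t$, and the lengths of its curves tend
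  to $0$. A persistent curve has bounded length along a subsequence of
  the orbit, by Lemma~\ref{lem:stay} applied to an iterate, so it cannot
  cross this obstruction.
\end{proof}

\begin{lem}\label{lem:cylinders}
  Let $f$ be an affine torus map with rational eigenvalues
  $|\lambda|\le|\mu|$, and let $E$ be a rational eigenline for
  $\lambda$. The leaves parallel to $E$ through the points of $A$ cut
  $S^2$ into cylinders, whose core curves form a non-empty obstruction.
  If $L$ is not scalar, this obstruction is isolated.
\end{lem}
\begin{proof}
  A preimage component of a cylinder of height $a$ has height $a/|\mu|$
  and maps with degree $|\lambda|$. Since $f(A)\subseteq A$, these
  components subdivide the original cylinders. The vector $v$ of
  heights therefore satisfies $Mv=|\mu/\lambda|\,v\ge v$.

  Let $y\in\TT$ be given by a Euclidean norm on $\R^2$. Then
  $\sigma^ny$ is given by the norm $z\mapsto d^{-n/2}|L^nz|$, which has
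  the same area. If $L$ is not scalar, this tends to $\infty$ for every
  $z\notin E$. A curve $\beta$ has the same geodesic representative in
  all these flat metrics, namely a closed leaf or a chain of segments
  between marked points. If $\beta$ crosses a core curve, one of the
  segments is transverse to $E$, so the flat length of $\beta$ tends to
  $\infty$. By the length--area inequality the modulus of its collar
  tends to $0$. So $\beta$ is not persistent, by
  Lemma~\ref{lem:stay}.
\end{proof}

\subsection{Thick orbits}
\begin{lem}\label{lem:isometric}
  Suppose that $d\ge2$, and that $\dist(\sigma^ny,\sigma^ny')$ is
  positive and independent of $n\ge0$. Then $f$ is a torus map and
  $p(y)\ne p(y')$. If moreover $y'=\sigma y$, then $f$ is isotopic to
  an affine map.
\end{lem}
\begin{proof}
  Let $\psi$ be the Teichm\"uller map from $y$ to $y'$, and let $q_0$ be
  its quadratic differential. The lift of $\psi$ through $f^n$ has the
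  same dilatation, so it is the Teichm\"uller map from $\sigma^ny$ to
  $\sigma^ny'$. Its differential is the pullback $q_n$ of $q_0$. Hence
  the poles of $q_n$ lie in $A$, and $q_n$ has at most $\#A-4$ zeros.

  If a point has local degree $e$ and a differential has order $m$ at
  its image, then the pullback has order $e(m+2)-2$. A zero of $q_n$
  would thus produce at least $d^j$ zeros of $q_{n+j}$, counted with
  multiplicity, for every $j$. So $q_n$ has no zeros, and its set of
  poles $P_n$ has four elements. The same formula now shows that the
  critical points of $f^j$ are simple, and that
  \[f^{-j}(P_n)=P_{n+j}\sqcup\Crit(f^j).\]
  When $d^j>4$, it follows that $P_n$ is the set of critical values of
  $f^j$. So $P_n=P$ is independent of $n$, and $f$ is a torus map. As
  $\psi$ is also a Teichm\"uller map rel $P$, we have $p(y)\ne p(y')$.

  If $y'=\sigma y$, then $q_1$ and the terminal differential of $\psi$
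  live on the same sphere and both have poles exactly at $P$, so they
  are proportional. Thus $R_y\psi$, which represents $f$, is affine in
  the charts of $q_0$.
\end{proof}

\begin{prop}\label{prop:thick}
  Suppose that $d\ge2$ and that the orbits of $\sigma$ are thick. Then
  \begin{enumerate}
  \item $f$ is isotopic to a holomorphic map or to an affine torus map;
  \item if $p(x)=p(x')$, then $\dist(x_n,x'_n)\to0$;
  \item the only $h\in Z(f)$ with $p\circ h=p$ is the identity.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $x,x'\in\TT$. By (T5) and Lemma~\ref{lem:lift} there are classes
  $h_n$, with lifts $h_n'$ through $(f,f)$, such that the points
  $h_nx_n$ stay in a compact set. Then $h_nx_{n+1}$ and
  $h'_nx_{n+1}=\sigma(h_nx_n)$ also stay in a compact set, so
  $h'_nh_n^{-1}$ takes finitely many values. Pass to a subsequence on
  which it is constant, and let $m$ be its first index. Then
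  $z_n=h_m^{-1}h_n$ is its own lift, that is, $z_n\in Z(f)$. Along a
  further subsequence, $z_nx_n\to y$ and $z_nx'_n\to y'$.

  The sequence $\dist(x_n,x'_n)$ is non-increasing, and $z_n$ commutes
  with $\sigma$. Hence
  \[\dist(\sigma^ky,\sigma^ky')=\lim_{n\to\infty}\dist(x_n,x'_n)\qquad\text{for all }k\ge0.\]
  Taking $x'=\sigma x$ gives $y'=\sigma y$. Either $y$ is fixed and $f$
  is isotopic to a holomorphic map, or Lemma~\ref{lem:isometric}
  applies; this proves~(1). If $p(x)=p(x')$ then $p(y)=p(y')$, so
  $y=y'$ by Lemma~\ref{lem:isometric}; this proves~(2). In~(3) we get
  $\dist(x_n,hx_n)\to0$. By (T1) and (T5), non-trivial elements of
  $\Mod(A)$ move the points of a thick set by a definite amount, so
  $h=1$.
\end{proof}

\subsection{Characterization}
Call an obstruction of $f$ \emph{flexible} if $f$ is a mapping class of
finite order, or if $f$ is a torus map with scalar matrix and all curves
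of the obstruction are sloped. This condition is decidable; note that a
mapping class $f$ has finite order exactly when $f^{(\#A)!}$ is trivial.

\begin{thm}\label{thm:geometric}
  If $f$ is geometric, then each non-empty obstruction of $f$ is
  flexible and is not isolated. If $f$ is not geometric, then it has a
  non-empty obstruction that is isolated and is not flexible.
\end{thm}
\begin{proof}
  For $d=1$ this follows from (N1)--(N3), because every curve is
  persistent for a class of finite order. Assume $d\ge2$.

  Let $f$ be geometric, so that its orbits are thick, and let $\Gamma$
  be a non-empty obstruction. The curves of $\Gamma$ that are not sloped
  form an obstruction $\Gamma_0$, since $M$ does not mix the two kinds
  of curves. Fix $x\in\TT$. There are points $x'$ with $p(x')=p(x)$ in
  which all curves of $\Gamma_0$ are as short as we like. Indeed this is
  clear if $p$ is constant; otherwise these curves bound nested or
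  disjoint discs with at most one point of $P$ each, and we shrink the
  discs by an isotopy rel $P$. By Lemma~\ref{lem:stay} the curves remain
  short along the orbit of $x'$, and by Proposition~\ref{prop:thick}(2)
  they become short along the thick orbit of $x$. So $\Gamma_0$ is
  empty.

  Hence $f$ is a torus map and the curves of $\Gamma$ have a common
  slope, which is preserved by $L$. Then $f$ is not Anosov, so we may
  take it to be holomorphic, hence affine, and $L$ is scalar. Thus
  $\Gamma$ is flexible. Lemma~\ref{lem:cylinders}, applied to any other
  slope, gives an obstruction that crosses $\Gamma$.

  Now let $f$ be non-geometric. If its orbits are not thick, take the
  obstruction of Lemma~\ref{lem:thin}. It is not flexible: if $L$ is
  scalar then $p(x_n)$ is constant, and by the Schwarz lemma a sloped
  curve is at least as long in $x_n$ as in $p(x_n)$. If the orbits are
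  thick, we may take $f$ to be affine, by
  Proposition~\ref{prop:thick}(1). As $f$ is not geometric, $L$ has
  rational eigenvalues and is not scalar. Take the obstruction of
  Lemma~\ref{lem:cylinders}.
\end{proof}

\section{Conjugacy and centralizers of geometric maps}
\subsection{Holomorphic maps}
Let $V$ be the set of pairs $(\iota,R)$ in which $\iota\in\MM$ and $R$
is a rational map of degree $d$ such that $\iota(A)$ contains
$R(\iota(A))$ and the critical values of $R$. It is a semialgebraic set
defined over $\Q$. Let $\widetilde V\to V$ be the covering obtained by
pulling back $\TT\to\MM$. A point $([\xi],R)$ of $\widetilde V$ defines
an isotopy class of Thurston maps, namely that of $\xi^{-1}R\xi$. Let
$\widetilde V_f$ be the set of points that define the class of $f$.

\begin{lem}\label{lem:component}
  If $f$ is holomorphic, then $\widetilde V_f$ is a path component of
  $\widetilde V$.
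\end{lem}
\begin{proof}
  A path in $\widetilde V$ gives a path of Thurston maps on $(S^2,A)$,
  so $\widetilde V_f$ is a union of path components. It is also the
  graph of $x\mapsto R_x$ over the fixed set of $\sigma_f$. This set is
  path connected, because a $1$-Lipschitz self-map of a uniquely
  geodesic space fixes the geodesic between any two of its fixed points.
\end{proof}

\begin{algo}\label{algo:recognize}
  \textsc{Given} a Thurston map $f$,\\
  \textsc{Decide} whether it is geometric, and if so \textsc{find} a
  holomorphic or Anosov model, \textsc{as follows:}\upshape

  Run two searches in parallel.
  \begin{enumerate}
  \item Enumerate multicurves, looking for a non-empty obstruction that
    is not flexible.
  \item Enumerate the holomorphic and Anosov maps with algebraic
    coefficients, together with identifications of their marked sphere
    with $(S^2,A)$, looking for one that is isotopic to $f$.
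  \end{enumerate}
\end{algo}
\begin{proof}[Correctness of the algorithm]
  By Theorem~\ref{thm:geometric}, we only need to see that geometric
  maps have models with algebraic coefficients. For holomorphic maps
  this follows from Lemma~\ref{lem:component}, and Anosov torus maps
  have rational coefficients. A pseudo-Anosov map is described by a
  gluing of Euclidean triangles and a simplicial isomorphism between two
  subdivisions. For fixed combinatorics these data form a semialgebraic
  set over $\Q$, and we move to an algebraic point in the same
  component.
\end{proof}

\begin{algo}\label{algo:hol}
  \textsc{Given} holomorphic models of two maps $f,g$ of the same
  degree, as points $\tilde v_f,\tilde v_g\in\widetilde V$ above
  $v_f,v_g\in V$,\\
  \textsc{Compute} $T(f,g)$ as an explicit coset \textsc{as
    follows:}\upshape
  \begin{enumerate}
  \item If no path in $V$ joins $v_g$ to $v_f$, return $\emptyset$.
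  \item Otherwise lift such a path, starting at $\tilde v_g$, and write
    its endpoint as $h\tilde v_f$.
  \item Lift generators of $\pi_1(V,v_f)$, starting at $\tilde v_f$, and
    write their endpoints as $s_i\tilde v_f$. Return
    $h\langle s_1,\dots,s_r\rangle$.
  \end{enumerate}
\end{algo}
\begin{proof}[Correctness of the algorithm]
  For $k\in\Mod(A)$ the point $k\tilde v_f$ defines the class of
  $kfk^{-1}$. By Lemma~\ref{lem:component}, $k\in T(f,g)$ if and only if
  $k\tilde v_f$ is joined to $\tilde v_g$ by a path. Lifts of paths are
  computed from the braid traced by the points $\iota(A)$.
\end{proof}

\subsection{Anosov maps}
A \emph{saddle connection} is a straight segment whose endpoints, and no
other points, are marked or singular. Those of bounded length are finite
in number, and are listed by unfolding triangles.

\begin{algo}\label{algo:anosov}
  \textsc{Given} Anosov maps $f,g$ of the same degree, with flat
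  structures of area $1$ as in Lemma~\ref{lem:unit},\\
  \textsc{Compute} $T(f,g)$ as an explicit coset \textsc{as
    follows:}\upshape
  \begin{enumerate}
  \item Triangulate the flat sphere of $f$ by saddle connections, and
    let $s$ be the stretch factor of $u_f$.
  \item List the homeomorphisms to the flat sphere of $g$ that are
    linear on the triangles and take each edge to a saddle connection at
    most $s$ times as long.
  \item Keep those $h_1,\dots,h_r$ that belong to $T(f,g)$. Return
    $\emptyset$ if there are none, and
    $h_1\langle u_f,h_1^{-1}h_2,\dots,h_1^{-1}h_r\rangle$ otherwise.
  \end{enumerate}
\end{algo}
\begin{proof}[Correctness of the algorithm]
  Let $h\in T(f,g)$. We claim that $hu_f^ah^{-1}=u_g^b$ for some
  $a,b\neq0$. This is clear if $d=1$. If $d\ge2$, then by
  Proposition~\ref{prop:thick}(3) the group $Z(g)$ acts faithfully on
  the hyperbolic plane $p(\TT)$. The action is discrete and commutes
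  with the hyperbolic M\"obius transformation defined by the matrix of
  $g$, so $Z(g)$ is cyclic. It contains $hu_fh^{-1}$ and $u_g$, which
  proves the claim.

  By (N2) we may take $h$ to be affine, with diagonal or antidiagonal
  derivative according to the sign of $ab$. The derivative has
  determinant $1$, so $hu_f^n$ is $s$-Lipschitz for some $n\in\Z$. Then
  $hu_f^n$ is one of the $h_i$.
\end{proof}

If one of $f,g$ is holomorphic and the other is Anosov, then
$T(f,g)=\emptyset$. Indeed an Anosov map has no fixed point in $\TT$, by
(N1) and (N2) if $d=1$, and because it has none in $p(\TT)$ if $d\ge2$.
So $T(f,g)$ is computable for all geometric $f,g$.

\section{Decompositions}
\subsection{Return maps}
We recall the standard way~\cite{Pi2} of cutting $f$ along an invariant
multicurve $\Gamma$. A \emph{piece} is a component $S$ of
$S^2\setminus\Gamma$. Collapsing each component of $S^2\setminus S$ to a
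point gives a sphere $\widehat S$, marked by these points and by
$A\cap S$. Every curve of $(S^2,A)$ that does not cross $\Gamma$ either
belongs to $\Gamma$ or is a curve of exactly one $\widehat S$.

Since $\Gamma$ is invariant, exactly one component $S'$ of the
complement of the full preimage of $\Gamma$ is isotopic to $S$ with some
discs removed, each containing at most one marked point. It is mapped by
$f$ onto a piece $f_*S$. After collapsing complementary discs, this
gives a sphere map $f_S\colon\widehat S\to\widehat{f_*S}$, well defined
up to isotopy and computable. If $S$ has period $n$ under $f_*$, its
\emph{return map} is the Thurston map
$F=f_{f_*^{n-1}S}\cdots f_{f_*S}f_S$ on $\widehat S$.

Let $v$ be a vector supported on curves that do not cross $\Gamma$, and
let $v|S$ be its part supported on curves of $\widehat S$. A preimage
component of such a curve is a curve of $\widehat S$ only if it lies in
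$S'$, so
\begin{equation}\label{eq:restrict}
  (M_fv)|S=M_{f_S}(v|f_*S).
\end{equation}
For a piece $S$ of period $n$ this gives $(M_f^nv)|S=M_F(v|S)$, and
hence:
\begin{lem}\label{lem:transfer}
  Every obstruction of $F^k$ is an obstruction of $f^{nk}$. Conversely,
  if an obstruction of $f^k$ does not cross $\Gamma$, then its curves in
  $\widehat S$ form an obstruction of $F^k$.\qed
\end{lem}

\subsection{The canonical multicurve}
\begin{thm}\label{thm:canonical}
  The union $\Gamma_f$ of the isolated obstructions of $f$ is an
  invariant obstruction whose return maps are geometric. It is contained
  in every invariant obstruction whose return maps are geometric.
\end{thm}
\begin{proof}
  We begin with an observation: if $\gamma$ crosses no persistent curve,
  then neither does $f^{-1}\gamma$. Indeed let $\beta$ belong to an
  obstruction of $f^k$, with vector $v$. Since $v\le M(M^{k-1}v)$, we
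  have $\beta\in f^{-1}\beta'$ for some $\beta'$ in the support of
  $M^{k-1}v$. That support is an obstruction of $f^k$, so $\beta'$ does
  not cross $\gamma$, and $\beta$ does not cross $f^{-1}\gamma$.

  Isolated obstructions do not cross one another, so $\Gamma_f$ is an
  isolated obstruction. By the observation, so is
  $f^{-1}\Gamma_f\supseteq\Gamma_f$. Thus $\Gamma_f$ is invariant.

  Let $F$ be the return map of a piece $S$ of period $n$, and let
  $\Delta$ be an isolated obstruction of $F$, with vector $v$. No
  obstruction of an iterate of $f$ crosses $\Gamma_f$. So a persistent
  curve of $f$ that crossed $\Delta$ would be a curve of $\widehat S$,
  persistent for $F$ by Lemma~\ref{lem:transfer}; this is impossible. By
  the observation, the support of
  \[v'=v+Mv+\dots+M^{n-1}v\]
  crosses no persistent curve of $f$ either. Since $M^nv\ge v$, the
  curves of this support are themselves persistent, so they form a
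  multicurve, and $Mv'\ge v'$. The support is therefore an isolated
  obstruction, and $\Delta\subseteq\Gamma_f$. But the curves of
  $\widehat S$ are not in $\Gamma_f$, so $\Delta$ is empty. By
  Theorem~\ref{thm:geometric}, $F$ is geometric.

  Finally, let $\Gamma$ be an invariant obstruction with geometric
  return maps, and let $v$ be a vector for $\Gamma_f$. Being isolated,
  $\Gamma_f$ does not cross $\Gamma$. If $S$ is a periodic piece of
  $\Gamma$, then by Lemma~\ref{lem:transfer} the support of $v|S$ is an
  isolated obstruction of the return map. So $v|S=0$, by
  Theorem~\ref{thm:geometric}. Since $v|S\le M_{f_S}(v|f_*S)$
  by~\eqref{eq:restrict}, the same holds for all pieces. Thus
  $\Gamma_f\subseteq\Gamma$.
\end{proof}

\begin{algo}\label{algo:canonical}
  \textsc{Given} a Thurston map $f$,\\
  \textsc{Compute} $\Gamma_f$ \textsc{as follows:}\upshape
  \begin{enumerate}
  \item Find by search an invariant obstruction with geometric return
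    maps, using Algorithm~\ref{algo:recognize}.
  \item Return its smallest subset with the same properties.
  \end{enumerate}
\end{algo}
This is correct by Theorem~\ref{thm:canonical}.

\section{Decidability of Thurston equivalence}
\subsection{Gluing}
Let $\Gamma$ be a multicurve, and let $G$ be its stabilizer in
$\Mod(A)$. Distinct curves of $\Gamma$ partition $A$ differently, so $G$
preserves every curve and every piece. We have the central
extension~\cite[\S3.6]{FM}
\begin{equation}\label{eq:extension}
  1\longrightarrow\Z^\Gamma\longrightarrow G\longrightarrow\prod_S\Mod(\widehat S)\longrightarrow1,
  \qquad h\mapsto(h_S)_S,
\end{equation}
in which $\Z^\Gamma$ is generated by the Dehn twists about $\Gamma$.

Let $\Gamma$ be invariant under both $f$ and $g$. If $h\in G$ has a lift
$h'$ through $(f,g)$, then $h'$ carries $f^{-1}\Gamma$ to
$g^{-1}\Gamma$. So $h'\in G$, the maps $f_*$ and $g_*$ agree, and $h'_S$
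is the lift of $h_{f_*S}$ through $(f_S,g_S)$. Set
\[K(f,g)=\{h\in G\mid h\text{ has a lift }h'\text{ and }h^{-1}h'\in\Z^\Gamma\},
  \qquad\theta_{f,g}(h)=h^{-1}h'.\]
Membership in $K(f,g)$ is decidable, and $T(f,g)\cap G$ is the zero set
of $\theta_{f,g}$. Because $\Z^\Gamma$ is central, we have in additive
notation
\begin{equation}\label{eq:cocycle}
  \theta_{f,g}(hk)=\theta_{f,g}(h)+\theta_{f,f}(k)\qquad\text{for }h\in K(f,g),\ k\in K(f,f).
\end{equation}
In particular $\theta_{f,f}$ is a homomorphism on the group $K(f,f)$,
and $K(f,g)$ is empty or is a coset of this group.

\begin{algo}\label{algo:glue}
  \textsc{Given} $f,g$ with a common invariant multicurve $\Gamma$ whose
  return maps are geometric,\\
  \textsc{Compute} $K(f,g)$ as an explicit coset, and \textsc{find} an
  element of $T(f,g)\cap G$ if there is one, \textsc{as
    follows:}\upshape
  \begin{enumerate}
  \item If $f_*\ne g_*$, both sets are empty. Otherwise choose one piece
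    in each cycle of $f_*$, with return maps $F$ for $f$ and $F'$ for
    $g$. Form the product of the explicit cosets $T(F,F')$. Its elements
    are tuples $(h_S)$ indexed by the chosen pieces.
  \item Treat every piece $S$ once, at a time when the coordinate
    $h_{f_*S}$ is already defined. Keep the tuples for which $h_{f_*S}$
    has a lift through $(f_S,g_S)$. If $S$ is not a chosen piece, append
    this lift as the coordinate $h_S$.
  \item Take the preimage in $G$ of the resulting set, and keep the
    elements that have a lift through $(f,g)$. This is $K(f,g)$; if it
    is not empty, write it as $h\langle s_1,\dots,s_r\rangle$.
  \item Solve $\theta_{f,g}(h)+\sum_in_i\theta_{f,f}(s_i)=0$ in integers
    $n_i$. If there is a solution, return
    $hs_1^{n_1}\cdots s_r^{n_r}$; otherwise $T(f,g)\cap G=\emptyset$.
  \end{enumerate}
\end{algo}
\begin{proof}[Correctness of the algorithm]
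  By Lemma~\ref{lem:lift} and~\eqref{eq:extension}, each of the first
  three steps produces an explicit coset. By uniqueness of lifts,
  $K(f,g)$ consists of the $h\in G$ that have a lift and satisfy
  \begin{equation}\label{eq:pieces}
    h_{f_*S}f_S\approx g_Sh_S\qquad\text{for all pieces }S.
  \end{equation}
  A solution of~\eqref{eq:pieces} has $h_S\in T(F,F')$ at each chosen
  piece, so it is produced by the first two steps. Conversely, a tuple
  produced by these steps satisfies~\eqref{eq:pieces} at the pieces that
  were not chosen. At a chosen piece $S$, the lift of $h_{f_*S}$ through
  $(f_S,g_S)$ is a lift of $h_S$ through $(F,F')$. It equals $h_S$,
  because $h_S\in T(F,F')$. So the third step computes $K(f,g)$. The
  last step is correct by~\eqref{eq:cocycle}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
\begin{algo}\label{algo:main}
  \textsc{Given} Thurston maps $f,g$ on $(S^2,A)$,\\
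  \textsc{Find} an element of $T(f,g)$ if there is one, and
  \textsc{compute} $Z(f)$, \textsc{as follows:}\upshape
  \begin{enumerate}
  \item Compute $\Gamma_f$ and $\Gamma_g$ by
    Algorithm~\ref{algo:canonical}.
  \item If they induce different sets of partitions of $A$, then
    $T(f,g)=\emptyset$. Otherwise find $k\in\Mod(A)$ with
    $k\Gamma_f=\Gamma_g$, and apply Algorithm~\ref{algo:glue} to $f$ and
    $k^{-1}gk$, with $\Gamma=\Gamma_f$. Multiply its answer on the left
    by $k$.
  \item Apply Algorithm~\ref{algo:glue} to the pair $f,f$. Return $Z(f)$
    as the kernel of $\theta_{f,f}\colon K(f,f)\to\Z^{\Gamma_f}$.
  \end{enumerate}
\end{algo}
\begin{proof}[Correctness of the algorithm]
  By the definition of $\Gamma_f$, every element of $T(f,g)$ takes
  $\Gamma_f$ to $\Gamma_g$. Two multicurves lie in the same orbit of
  $\Mod(A)$ exactly when they induce the same partitions of $A$.
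  Finally, $T(f,k^{-1}gk)$ and $Z(f)$ are contained in the stabilizer
  $G$ of $\Gamma_f$, and the return maps are geometric by
  Theorem~\ref{thm:canonical}.
\end{proof}

\begin{rem}\label{rem:K}
  The group $K=K(f,f)$ has the form given in~\cite[Theorem~B]{BD2}. For
  each $\gamma\in\Gamma$, choose four points of $A$ that are split into
  two pairs by $\gamma$ and by no other curve of $\Gamma$. Forgetting
  the other points maps $G$ onto the group generated by the twist about
  $\gamma$. Together these maps are a retraction $G\to\Z^\Gamma$,
  so~\eqref{eq:extension} is a direct product. Algorithm~\ref{algo:glue}
  then identifies $K$ with a finite-index subgroup of
  $\Z^\Gamma\times\prod Z(F)$, with one factor $Z(F)$ per cycle.

  If $F$ is Anosov, then $Z(F)\cong\Z$, the mapping class group of an
  annulus. If $F$ is holomorphic of degree $\ge2$, then
  Proposition~\ref{prop:thick}(3) shows that $Z(F)$ is trivial unless
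  $F$ is a torus map with scalar matrix. In that case it embeds in
  $\Mod(P)$, with finite index since it contains a congruence subgroup.
  If $F$ has finite order, then $Z(F)$ embeds with finite index in the
  full mapping class group of the quotient sphere, marked by the images
  of the marked points and the branch points~\cite{BH}.
\end{rem}

\section{Examples}
\subsection{Dehn twists}
Let $t$ be the twist about a curve $\gamma$, and let $f=t^a$ and $g=t^b$
with $a,b\ne0$. The persistent curves are those that do not cross
$\gamma$, so $\Gamma_f=\{\gamma\}$, although no curve shrinks under
iteration of $\sigma_f$. Both return maps are trivial, $K(f,g)=G$, and
$\theta_{f,g}$ is the constant $a-b$.

\subsection{A flexible Latt\`es map}
Let $f$ be induced by $z\mapsto2z$, with $A=P$. Every curve is an
obstruction, so none is isolated and $\Gamma_f=\emptyset$. The component
of $V$ that contains $f$ is a copy of $\MM$, and
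Algorithm~\ref{algo:hol} returns $Z(f)=\Mod(A)$.

\subsection{An infinitely generated centralizer}
The last example of~\cite{BD2} has degree $6$ and seven marked points.
There $\Gamma_f$ has two curves, and the return maps are $z^2$ and two
identity maps. The group $K$ is the product of $\Z^2$ and a free group
$\langle\alpha,\beta\rangle$. By the relations computed in~\cite{BD2},
$\theta_{f,f}$ takes the two twists to $(0,0)$ and $(2,2)$, and takes
$\alpha,\beta$ to $(2,0)$ and $(0,0)$. Its kernel is the product of $\Z$
and the normal closure of $\beta$, which is free of infinite rank.

\end{document}
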